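# Counting the doubly charmed $\Xi_{cc}$ molecular states from meson–baryon interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias, Debastiani, Xie and Oset predicted eight $\Xi_{cc}$ molecules and three heavier resonances by searching numerically for poles of a coupled-channel Bethe–Salpeter equation. We prove a bound on the number of poles that an equation of this type can have. The bound states and resonances, each resonance carrying a weight that tends to one as its width vanishes, add up to at most the number of attractive eigenvalues of the kernel. This holds for any number of $S$-wave channels, with physical masses and arbitrary couplings. An explicit example shows that it fails without the weights. In the $C=2$, $S=0$, $I=1/2$ sector, with the coefficients required by $SU(3)$, we prove that there are exactly eight bound levels for every cutoff from 350 to 700 MeV and that the three heavier resonances are absent. Six of the eight masses are revised, and the lowest moves from 4083 to about 4039 MeV.

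## I. Introduction

The discovery of the $\Xi_{cc}^{++}$ by LHCb [2] fixed the thresholds near which excited doubly charmed baryons may form as molecules. Dias, Debastiani, Xie and Oset [1] unitarized light vector meson exchange in 26 channels. They found eight bound levels between 4080 and 4410 MeV, and three resonances near 4520, 4575 and 4660 MeV.

On the theoretical side, Hofmann and Lutz [3] had already found that the channels with a charmed meson bind in flavor triplets. The $\Xi_{cc}\pi$ system has been treated in chiral effective theory [4]. The $\Sigma_c^{(*)}D^{(*)}$ system has been revisited with several interactions and with the $N/D$ method [5,6]. These works locate poles numerically for chosen parameters, which leaves open whether a list of states is complete.

The usual guide is that each attractive eigenvalue of the kernel gives at most one state. This rule underlies the two-pole pictures of the $\Lambda(1405)$ and the $D_0^*(2300)$ [7,8]. For bound states alone it follows from the Birman–Schwinger argument [9]. For resonances it is inferred from the $SU(3)$ limit, where the channels decouple [10], by following pole trajectories numerically.

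Unequal thresholds, however, multiply the poles over the Riemann sheets [11]. An $N$-channel model with a Jost matrix of zero-range form can have $(N-1)2^{N-2}$ resonances [12]. We know of no earlier bound, valid at arbitrary coupling, that ties the poles next to the physical axis to the number of attractive eigenvalues.

Theorem 1 below is such a bound. Theorem 2 sharpens it for the channels of Ref. [1].

## II. Theoretical framework

Light vector exchange splits the channels of Ref. [1] into the ten blocks of Table I. The thresholds follow from these masses, in MeV:

- $D,D^*,D_s,D_s^*$: 1867, 2008, 1968, 2112.
- $\Lambda_c,\Sigma_c,\Sigma_c^*,\Xi_c,\Xi_c',\Xi_c^*$: 2287, 2454, 2518, 2470, 2577, 2647.
- $\Xi_{cc},\Xi_{cc}^*,\Omega_{cc},\Omega_{cc}^*$: 3621, 3702, 3712, 3795.
- $\pi,\eta,K,\rho,\omega,K^*,\phi$: 138, 548, 496, 776, 783, 894, 1020.

**Table I.** Blocks, thresholds in MeV, and number $n$ of attractive eigenvalues.

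| Block | Channels | Thresholds | $n$ |
|---|---|---|---|
| 1 | $\Lambda_cD,\ \Xi_cD_s$ | 4154, 4438 | 1 |
| 2 | $\Lambda_cD^*,\ \Xi_cD_s^*$ | 4295, 4582 | 1 |
| 3 | $\Sigma_cD,\ \Xi_c'D_s$ | 4321, 4545 | 1 |
| 4 | $\Sigma_c^*D,\ \Xi_c^*D_s$ | 4385, 4615 | 1 |
| 5 | $\Sigma_cD^*,\ \Xi_c'D_s^*$ | 4462, 4689 | 1 |
| 6 | $\Sigma_c^*D^*,\ \Xi_c^*D_s^*$ | 4526, 4759 | 1 |
| 7 | $\Xi_{cc}\rho,\ \Xi_{cc}\omega,\ \Omega_{cc}K^*,\ \Xi_{cc}\phi$ | 4397, 4404, 4606, 4641 | 2 |
| 8 | as 7, with $\Xi_{cc}^*,\Omega_{cc}^*$ | 4478, 4485, 4689, 4722 | 2 |
| 9 | $\Xi_{cc}\pi,\ \Xi_{cc}\eta,\ \Omega_{cc}K$ | 3759, 4169, 4208 | 2 |
| 10 | as 9, with $\Xi_{cc}^*,\Omega_{cc}^*$ | 3840, 4250, 4291 | 2 |

### A. Transition amplitudes

Let $z=\sqrt s$. Channel $l$ has baryon mass $M_l$ and meson mass $0<m_l\le M_l$. We put $t_l=M_l+m_l$, $d_l=M_l-m_l$ and $\mu_l=M_lm_l/t_l$. With $f=93$ MeV, the kernel is

$$
V_{ij}=C_{ij}\sqrt{v_iv_j},\qquad v_l=\frac{z-M_l}{2f^2}\,N_l,\qquad N_l=1+\frac{(z-t_l)(z-d_l)}{4M_lz}. \tag{1}
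$$

This is the relativistic kernel of Ref. [1], with the arithmetic mean of $z-M_i$ and $z-M_j$ replaced by the geometric mean. The replacement affects only off-diagonal entries, by less than 0.3% at the eight bound states.

The coefficients, derived in Appendix A, are

$$
C_{1\text{–}6}=-\begin{pmatrix}c&\sqrt c\\ \sqrt c&1\end{pmatrix},\qquad
C_{7,8}=\begin{pmatrix}-2&0&-\sqrt{3/2}&0\\0&0&-1/\sqrt2&0\\-\sqrt{3/2}&-1/\sqrt2&-1&1\\0&0&1&0\end{pmatrix}. \tag{2}
$$

Here $c=1$ in blocks 1 and 2, and $c=3$ in blocks 3–6. The first matrix has rank one, and the second has eigenvalues $-3,-1,0,1$. Blocks 9 and 10 use the second matrix with the $\eta'$ direction removed.

These coefficients are not new. Up to phases they appear in the later study of $\Xi_{bb}$ states [13]. Ref. [1] has $-1/\sqrt3$ in place of $-\sqrt3$, which creates a second attractive eigenvalue in blocks 3–6. It also differs in the light meson blocks, for example by $-4/3$ in place of $-2$.

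### B. The scattering matrix

The amplitude is $T=(1-VG)^{-1}V$, with $G_l=-A_l$ and

$$
A_l(z)=\int_0^{q_{max}}\frac{q^2dq}{4\pi^2}\frac{M_l}{\epsilon_m\epsilon_M}\frac{2x}{x^2-z^2}
=\int_{t_l}^{e_l}\sigma_l(x)\frac{2x\,dx}{x^2-z^2}, \tag{3}
$$

$$
\sigma_l(x)=\frac{M_l}{8\pi^2}\sqrt{1-t_l^2/x^2}\,\sqrt{1-d_l^2/x^2}.
$$

Here $\epsilon_m$ and $\epsilon_M$ are the meson and baryon energies, $x=\epsilon_m+\epsilon_M$, and $e_l=x(q_{max})$.

This covariant loop reproduces the tables of Ref. [1]. For $\Sigma_cD$ at 4083 MeV it gives $A=3.53$ MeV, equal to the ratio $31.29/8.86$ tabulated there. The formula printed there, with $1/(x-z)$, gives 3.39 MeV.

Poles are the zeros of

$$
\det(1+Ch),\qquad h={\rm diag}(h_l),\qquad h_l=v_lA_l, \tag{4}
$$

counted with their order. For ${\rm Im}\,z<0$ we follow the standard prescription and use $A_l^{II}=A_l+2\pi i\sigma_l$ in every channel with $t_l<{\rm Re}\,z$.

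From here through Sec. III A the channels are arbitrary, and $C$ is any constant real symmetric matrix. We assume that $E_0=\max M_l$ lies below the lowest threshold $t_1$, as it does in each block of Table I. Bound states are the zeros in $(E_0,t_1)$.

Fix $E_*$ with $t_1<E_*<\min e_l$, so that all on-shell momenta stay below the cutoff. The thresholds divide $(t_1,E_*)$ into *windows* $(a,b)$. For $z=M_R-i\Gamma/2$ with $a<M_R<b$ and $\Gamma\ge0$, define

$$
\psi(z)=\alpha+\beta,\qquad \alpha=\arctan\frac{\Gamma/2}{M_R-a},\qquad \beta=\arctan\frac{\Gamma/2}{b-M_R}. \tag{5}
$$

Then $\psi/\pi$ is the fraction of a Breit–Wigner peak that falls outside its window. The function $\psi$ is harmonic. The set $0<\psi<\pi/2$ is the lower half-disc $\mathcal D$ with diameter $(a,b)$.

### C. A family of loop functions

In an open channel write $h_l=j_l+i\tau_l$, where $\tau_l=\pi v_l\sigma_l$ and $j_l=v_l(A_l\mp i\pi\sigma_l)$ for $\pm{\rm Im}\,z>0$. The function $j_l$ has no discontinuity on either side of $t_l$ and is bounded there. Since $b<e_l$, it is analytic on a neighborhood of $\overline{\mathcal D}$ and real on the diameter. We introduce

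$$
h_l^\lambda=\begin{cases}j_l+\lambda\tau_l,&l\ \text{open},\\ h_l,&l\ \text{closed},\end{cases}
\qquad P(z,\lambda)=\det(1+Ch^\lambda). \tag{6}
$$

The resonances are the zeros of $P(z,i)$. For real $\lambda$, $P$ vanishes where an eigenphase obeys $\cot\delta=\lambda$.

We need the sign of ${\rm Im}\,h_l^\lambda$ in $\mathcal D$. Put $\varphi=-\arg z$ and $\alpha'=-\arg(z-M_l)$, both in $(0,\alpha)$. Since $4M_lN_l=z+2M_l+(M_l^2-m_l^2)/z$ and $|z|>M_l$, we have $0<-\arg N_l\le\varphi$.

*Closed channels.* For $x\ge b$, $0<\arg(x^2-z^2)<\beta$. Hence $0<-\arg h_l<2\alpha+\beta<\pi$, and ${\rm Im}\,h_l<0$.

*Open channels.* For $0\le p\le a$, factorizing $1-p^2/z^2=(z-p)(z+p)/z^2$ gives

$$
0\le-\arg(1-p^2/z^2)\le\alpha-\varphi .
$$

Therefore $\alpha'\le-\arg\tau_l\le\alpha'+\alpha<\pi$. The ratio ${\rm Im}\,\tau_l/{\rm Im}\,z$ is thus positive in $\mathcal D$ and on its arc. On the diameter it equals $\tau_l'>0$. If $a=t_l$, it tends to $+\infty$ at $a$, where $\tau_l\propto\sqrt{z-a}$. So it has a positive lower bound, while ${\rm Im}\,j_l/{\rm Im}\,z$ is bounded.

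We can therefore assign to each window an angle $\theta\in(0,\pi/2]$ by

$$
\cot\theta=\max\Big\{0,\ \sup\Big(-\frac{{\rm Im}\,j_l}{{\rm Im}\,\tau_l}\Big)\Big\}. \tag{7}
$$

The supremum runs over the half-discs of this window and all lower ones, and over their open channels. This angle depends only on the masses and the cutoff, and not on $C$. For real $\lambda>\cot\theta$, every channel satisfies

$$
{\rm Im}\,h_l^\lambda<0\ \text{ in }\mathcal D,\qquad dh_l^\lambda/dE>0\ \text{ on }(a,b). \tag{8}
$$

In the nonrelativistic limit the angle is explicit. There $h_l^\lambda\propto1-\xi\,{\rm artanh}\,\xi+\pi\lambda\xi/2$, with $\xi$ the momentum divided by $q_{max}$. Let $\xi_0$ be the largest $\xi$ at $z=b$. Applying $|{\rm Im}\,\xi^k|\le k\xi_0^{k-1}|{\rm Im}\,\xi|$ to the power series, with equality as $z\to b$, gives

$$
\cot\theta=\frac2\pi\Big[{\rm artanh}\,\xi_0+\frac{\xi_0}{1-\xi_0^2}\Big]. \tag{9}
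$$

Thus $\theta\simeq52^\circ$ at $\xi_0=1/2$, and $\theta\to90^\circ$ in the zero-range limit.

## III. Results

### A. The counting bound

**Theorem 1.** *Let $C$ have $n$ negative eigenvalues, and let $n_b$ be the number of bound states. Then*

$$
n_b+\sum_R\Big[1-\frac{2\psi(z_R)}{\theta}\Big]_+\ \le\ n, \tag{10}
$$

*where $[y]_+=\max(y,0)$. The sum runs over the poles with $\Gamma\ge0$ in all windows, each with the $\psi$ and $\theta$ of its own window.*

The proof first counts the real zeros of $P$ at real $\lambda$, and then transfers the count to $\lambda=i$. The transfer is modeled on Littlewood's inequality for the counting function of an analytic map [14].

**Step 1: two reality properties.** If $P(z,\lambda)=0$, some $g\ne0$ satisfies $g=-Ch^\lambda g$. Then $(h^\lambda g)^\dagger g=-(h^\lambda g)^\dagger C\,h^\lambda g$ is real, so

$$
\sum_l|g_l|^2\,{\rm Im}\,h_l^\lambda=0. \tag{11}
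$$

(i) For real $\lambda>\cot\theta$, Eqs. (8) and (11) exclude zeros in $\mathcal D$.

(ii) For $z\in(a,b)$ and nonreal $\lambda$, Eq. (11) forces $g_l=0$ in all open channels. The same $g$ is then a solution for every $\lambda$. Hence, at real $z$, the polynomial $P(z,\cdot)$ either has only real roots or vanishes identically.

**Step 2: counting real zeros.** Let $\nu(\lambda)$ be the number of zeros of $P(\cdot,\lambda)$ on a window. Fix $u\in(0,1)$ and choose $\lambda=\cot(u\theta)$ in each window. By Eq. (7), this value does not decrease from one window to the next. Each $h_l^\lambda(E)$ is therefore positive and strictly increasing on all of $(E_0,E_*)$, with upward jumps allowed.

The ordered eigenvalues of $C+(h^\lambda)^{-1}$ decrease strictly with $E$, and each exceeds the corresponding eigenvalue of $C$. At most $n$ of them can vanish, each at most once. The energy derivative of this matrix is negative definite, so the order of a zero of its determinant equals its nullity. Consequently

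$$
n_b+\sum_{\rm windows}\nu(\cot u\theta)\le n. \tag{12}
$$

**Step 3: from real zeros to poles.** We show that in each window

$$
\sum_R\,[\theta-2\psi(z_R)]_+\le\int_0^\theta\nu(\cot\delta)\,d\delta. \tag{13}
$$

Replace $(a,b)$ by a closed subinterval, and redefine $\psi$ and $\mathcal D$ accordingly while keeping $\theta$. It suffices to prove Eq. (13) in this form and then let the subinterval grow. The coefficients of the polynomial $P(z,\cdot)$ are now analytic on a neighborhood of $\overline{\mathcal D}$.

Divide out the real zeros in $z$ that are common to all coefficients. They are poles of zero width, and each contributes $\theta$ to both sides of Eq. (13). By (ii) and Hurwitz's theorem, the quotient has no zero with $z$ on the closed diameter and ${\rm Im}\,\lambda>0$.

Also divide out any factors $\lambda-\lambda_*$ for which $P(\cdot,\lambda_*)\equiv0$. By Step 1, such $\lambda_*$ are real and at most $\cot\theta$. After normalization, the functions $P(\cdot,\lambda)$ then lie in a compact family that does not contain zero. The number of their zeros in $\overline{\mathcal D}$ is therefore bounded uniformly in $\lambda$.

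For ${\rm Im}\,\lambda>0$ define

$$
\chi(\lambda)=\pi-\arg(\lambda-\cot\theta),\qquad
U(\lambda)=\sum_{z\in\mathcal D:\ P(z,\lambda)=0}[\chi(\lambda)-2\psi(z)]_+ .
$$

As $\lambda$ varies, no zero can reach the diameter. A zero near the arc contributes nothing, since $2\psi=\pi>\chi$ on the arc. Hence $U$ is bounded and continuous.

Away from a discrete set of branch points, the zeros are analytic functions of $\lambda$. There $U$ is locally a finite sum of positive parts of harmonic functions, so it is subharmonic. Isolated points are removable for a continuous subharmonic function [15], so $U$ is subharmonic in the whole upper half-plane.

At a real point $\lambda<\cot\theta$ we have $\chi\to0$, and so $U\to0$. At a real point $\lambda>\cot\theta$, property (i) and Hurwitz's theorem give $\limsup U\le\pi\nu(\lambda)$. A bounded subharmonic function is at most the Poisson integral of its upper boundary values, so

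$$
U(i)\le\int_{\cot\theta}^\infty\frac{\nu(\lambda)\,d\lambda}{1+\lambda^2}.
$$

Since $\chi(i)=\theta$, this is Eq. (13). Finally, divide Eq. (13) by $\theta$, set $\delta=u\theta$, sum over the windows and use Eq. (12). ∎

Two consequences hold for all couplings:

- At most $n$ poles, bound states included, can have $\psi<\theta/(2n+2)$.
- If there are $n$ bound states, every resonance has $\psi\ge\theta/2$. At the center of a window this means $\Gamma\ge(b-a)\tan(\theta/4)$.

### B. The weights cannot be dropped

Take three nonrelativistic channels with $2\mu_l=1$ and thresholds $-15,0,15$. Normalize the loops so that $h_l=L-\kappa_l+O(1/L)$, with $L=2q_{max}/\pi$. Here $\kappa_l=\sqrt{t_l-z}$ in a closed channel and $\kappa_l=-i\sqrt{z-t_l}$ in an open one. Let $C=-BW^{-1}B^T$, with

$$
B^T=\begin{pmatrix}1&\sqrt\varepsilon&0\\0&0&1\end{pmatrix},\qquad
W=\begin{pmatrix}(1+\varepsilon)L+1&2\\2&L-4\end{pmatrix}.
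$$

For large $L$ we have $n=2$. As $L\to\infty$ the pole condition $\det(W-B^ThB)=0$ becomes

$$
(\kappa_1+\varepsilon\kappa_2+1)(\kappa_3-4)=4. \tag{14}
$$

At $\varepsilon=0$ there is a bound state, because the left side equals $\sqrt{30}-4<4$ at $z=-15$ and grows without limit as $z\to-\infty$. There is also a simple root at $z=-8i$, where $\kappa_1=-1-4i$ and $\kappa_3=4+i$.

At that point $\kappa_2=\mp(2+2i)$, the upper sign referring to the sheet on which channel 2 is open. Differentiating Eq. (14) gives

$$
\frac{dz}{d\varepsilon}=-\frac{34\,\kappa_2}{17-8i}=\pm\frac{68\,(9+25i)}{353}.
$$

For small $\varepsilon>0$, the root with channel 2 open lies above $t_2=0$, and the root with channel 2 closed lies below it. The standard prescription accepts both, and by Hurwitz's theorem all three roots persist at large finite $L$. Two attractive eigenvalues thus produce three poles.

### C. The $\Xi_{cc}$ spectrum

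Number the channels of each block as in Table I. Equation (4) reduces to

$$
c\,h_1+h_2=1\qquad\text{(blocks 1–6)}, \tag{15}
$$

$$
\frac1{h_3}=1+\frac{3h_1}{2(1-2h_1)}+\frac{h_2}2+h_4\qquad\text{(blocks 7, 8)}. \tag{16}
$$

**Theorem 2.**

*(a) For $350\le q_{max}\le700$ MeV, each of blocks 1–8 has exactly one bound state, and blocks 9 and 10 have none.*

*(b) For every $q_{max}\le1500$ MeV, blocks 1–6 have no second-sheet pole with $t_1<M_R<t_2$ and $\Gamma\le200$ MeV.*

The proof is in Appendix B. Part (b) covers the whole interval between the thresholds, even where the open-channel momentum exceeds the cutoff.

In particular, the resonances near 4520, 4575 and 4660 MeV are absent. Ref. [1] supported them by noting that the upper channel binds by itself. With Eq. (2), however, the attraction in that channel belongs to the same eigenvector that produces the deep state.

In the light meson blocks at $q_{max}=650$ MeV, all thresholds lie below $\min e_l$. Theorems 1 and 2(a) then leave a total resonance weight of at most one in each of blocks 7 and 8. The total is at most two in each of blocks 9 and 10.

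To locate the bound states we rewrite Eq. (3) exactly as

$$
A=\frac{M}{4\pi^2}\int_0^{q_{max}}\frac{q^2F(q)\,dq}{q^2+\kappa^2},\qquad
F=\frac{x}{2\epsilon_m\epsilon_M}\Big(1-\frac{t^2d^2}{x^2z^2}\Big),\qquad
\kappa^2=\frac{(t^2-z^2)(z^2-d^2)}{4z^2}.
$$

Since $F$ is nearly linear in $q^2$, we use $A\simeq M\,I\,F(\bar q)/4\pi^2$, where

$$
I=q_{max}-\kappa\arctan\frac{q_{max}}{\kappa},\qquad \bar q^{\,2}=\frac{q_{max}^3}{3I}-\kappa^2 .
$$

Table II was evaluated by hand in this way, with an estimated numerical accuracy of 1 MeV. The theorems do not depend on it.

**Table II.** Bound states at $q_{max}=650$ MeV, with masses in MeV.

| Block | Main channel | $J^P$ | Ref. [1] | This work | $h_l$ at the quoted mass |
|---|---|---|---|---|---|
| 3 | $\Sigma_cD$ | $\frac12^-$ | 4083 | **4039** | 0.281, 0.159 |
| 1 | $\Lambda_cD$ | $\frac12^-$ | 4092 | **4093** | 0.766, 0.237 |
| 4 | $\Sigma_c^*D$ | $\frac32^-$ | 4150 | **4102** | 0.281, 0.157 |
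| 5 | $\Sigma_cD^*$ | $\frac12^-,\frac32^-$ | 4217 | **4172** | 0.280, 0.159 |
| 2 | $\Lambda_cD^*$ | $\frac12^-,\frac32^-$ | 4229 | **4230** | 0.763, 0.238 |
| 6 | $\Sigma_c^*D^*$ | $\frac12^-,\frac32^-,\frac52^-$ | 4280 | **4235** | 0.281, 0.157 |
| 7 | $\Xi_{cc}\rho$ | $\frac12^-,\frac32^-$ | 4329 | **4307** | 0.424, 0.409, 0.180, 0.177 |
| 8 | $\Xi_{cc}^*\rho$ | $\frac12^-,\frac32^-,\frac52^-$ | 4410 | **4388** | 0.425, 0.410, 0.179, 0.177 |

Blocks 1 and 2 have the same coefficients as in Ref. [1] and serve as a check. The two lowest $1/2^-$ states are now split by about 54 MeV instead of 9 MeV.

## IV. Conclusions

The rule of one state per attractive eigenvalue can fail when thresholds differ, but it holds in the weighted form (10). That inequality needs neither flavor symmetry nor weak coupling. It therefore also covers other meson–baryon sectors and enlarged matrices $C$ containing heavy vector exchange or spin-dependent contact terms.

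For the doubly charmed baryons, light vector exchange gives exactly eight bound levels over a factor of two in the cutoff. Six of them lie 22 to 48 MeV below the values of Ref. [1], and the three heavy partners reported there are absent.

These statements concern the amplitude of Eqs. (1)–(4), and the masses still depend on the cutoff. We have bounded, but not located, the resonances of the light meson blocks. We do not claim that the factor 2 in Eq. (10) is optimal.

## Appendix A: Evaluation of the coefficients

Nonet exchange couples the $U(3)$ flavor charges of the two hadrons. Between two quarks the resulting operator interchanges their flavors. Between a quark and an antiquark it sends $|a\bar b\rangle$ to $-\delta_{ab}\sum_e|e\bar e\rangle$. Its isovector part is $2\,\mathbf I_B\cdot\mathbf I_M$, which is the Weinberg–Tomozawa normalization.

In blocks 1–6 the two light quarks of the baryon contribute equally. Thus $C_{ij}=-2p_ip_j$, where contracting the second quark with the antiquark maps channel $i$ to $p_i|u\rangle$.

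The states $(ud-du)\bar d/\sqrt2$ and $(us\mp su)\bar s/\sqrt2$ have $p=1/\sqrt2$. The $I=1/2$ state of $\Sigma_cD$ is $[2uu\bar u+(ud+du)\bar d\,]/\sqrt6$ and has $p=\sqrt{3/2}$. This gives the first matrix of Eq. (2).

In blocks 7 and 8, with the quark of the baryon written first, the four states are

$$
\frac{uu\bar u-ud\bar d+2du\bar d}{\sqrt6},\qquad\frac{uu\bar u+ud\bar d}{\sqrt2},\qquad su\bar s,\qquad us\bar s .
$$

The quark interchange has entries $X_{11}=-1/2$, $X_{12}=\sqrt3/2$, $X_{22}=1/2$ and $X_{34}=1$. The overlaps with $\sum_e|eu\bar e\rangle$ are $w=(\sqrt{3/2},1/\sqrt2,1,0)$. Then $C=X-ww^T$ is the second matrix of Eq. (2).

## Appendix B: Proof of Theorem 2

Energies are in MeV. We use three elementary bounds. The first two follow from Eq. (3) and $q^2x/(2\epsilon_m\epsilon_M)\le x-t\le q^2/2\mu$. The third follows because $2x/(x^2-E^2)$ decreases with $x$.

$$
|A(z)|\le A(t)\le\frac{Mq_{max}}{2\pi^2t}\qquad(0<{\rm Re}\,z\le t), \tag{B1}
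$$

$$
\frac{\mu q_{max}}{4\pi^2f^2}\,\frac{mM}{\epsilon_m\epsilon_M}\Big|_{q_{max}}\le h(t)\le\frac{\mu q_{max}}{4\pi^2f^2}, \tag{B2}
$$

$$
A(E)\le\frac{q_{max}^3}{12\pi^2m}\,\frac{2t}{t^2-E^2}\qquad(0<E<t). \tag{B3}
$$

For $M<E\le t$ we also have $N\le1$, and $h$ increases with $q_{max}$.

**Part (a).** At $E_0$, Eq. (B1) gives $h_l<0.22$ in every block, while no eigenvalue of $C$ is below $-4$. So $C+h^{-1}$ is positive definite just above $E_0$. By monotonicity, the number of bound states equals its number of negative eigenvalues at $t_1$.

*Blocks 1–6.* Equation (B2) at $q_{max}=350$ gives $h_1(t_1)>1.02$. The first diagonal entry is negative and $n=1$, so there is exactly one bound state.

*Blocks 7 and 8.* Equation (B2) gives $h_1(t_1)>0.59$, so the first diagonal entry lies in $(-2,0)$. The second and fourth are positive, and these three channels do not couple to one another. At $E=t_1$ and $q_{max}\le700$, Eqs. (B2) and (B3) give $h_2<1.33$, $h_3<0.63$ and $h_4<0.54$. The Schur complement for channel 3 therefore exceeds

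$$
\frac1{h_3}-1+\frac34-\frac{h_2}2-h_4>0.13 .
$$

There is exactly one negative eigenvalue.

*Blocks 9 and 10.* Equation (B1) gives $h_l(t_1)<0.29$, and no eigenvalue of $C$ is below $-3$. There is no bound state, for any $\eta$–$\eta'$ mixing.

**Part (b).** On the real interval ${\rm Im}\,h_1>0$ and $h_2$ is real, so Eq. (15) has no solution. Now let $z=E-i\gamma$, with $t_1<E<t_2$ and $0<\gamma\le100$. Equation (15) reads

$$
c\,A_1^{II}=\frac1{v_1}-\frac{v_2}{v_1}A_2. \tag{B4}
$$

We compare the imaginary parts of the two sides.

Write $\sigma_l=r_l(z)\sqrt{z-t_l}$, $R_l={\rm Re}\sqrt{z-t_l}$ and $k_l=\pi r_l(t_l)=M_l\sqrt{2\mu_l}/(4\pi t_l)$. In all six blocks,

$$
224\le t_2-t_1\le287,\quad 0<M_2-M_1\le183,\quad M_l/t_l\le0.58,\quad k_1\ge1.95,\quad k_2\le1.05\,k_1 .
$$

In particular $|z-t_l|\le304$.

*Left side.* The logarithmic derivative

$$
\frac{r_l'}{r_l}=-\frac1z+\frac1{2(z+t_l)}+\frac{d_l^2}{z(z^2-d_l^2)}
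$$

is negative for real $z\ge t_l$. Hence

$$
|{\rm Im}\,A_l|\le\gamma\int_{t_l}^\infty\frac{r_l(t_l)\sqrt{x-t_l}}{|x-z|^2}\,dx=k_lR_l .
$$

In our region $|r_l'/r_l|<1/3250$, so $|r_1(z)/r_1(t_1)-1|<0.1$. Using $|\sqrt{z-t_1}|\le\sqrt2R_1$, we find

$$
{\rm Im}\,A_1^{II}={\rm Im}\,A_1+2\pi\,{\rm Re}\,\sigma_1\ge\big[2(1-0.1\sqrt2)-1\big]k_1R_1>0.71\,k_1R_1. \tag{B5}
$$

*Right side.* Equation (1) gives $|N_l-1|\le304/(4\cdot2287)$. It follows that $|1/v_1|<9.6$ and $|v_2/v_1|<1.07$. Since $0\le-\arg N_l\le\gamma/E$,

$$
|\arg v_1|\le\frac{\gamma}{1867}+\frac\gamma{4154}<\frac\gamma{1280},\qquad
\Big|\arg\frac{v_2}{v_1}\Big|\le\frac{183\,\gamma}{1684\cdot1867}+\frac\gamma{4154}<\frac\gamma{3300}.
$$

Equation (B1) gives $|A_2|<44.1$ for $q_{max}\le1500$. The imaginary part of the right side of Eq. (B4) is therefore at most

$$
0.022\,\gamma+1.07\,k_2R_2. \tag{B6}
$$

Finally, $R_l^2=\frac\gamma2\exp\big({\rm arsinh}\frac{E-t_l}\gamma\big)$. This gives $\gamma\le\sqrt{200}\,R_1$. By subadditivity of arsinh it also gives

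$$
\frac{R_2}{R_1}\le\sqrt{\frac{\gamma}{2(t_2-t_1)}}<0.473 .
$$

So Eq. (B6) is less than $(0.160+0.532)\,k_1R_1<0.70\,k_1R_1$. As $c\ge1$, this contradicts Eq. (B5). ∎
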